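# Approximation Schemes for Network Diversion and Link Bribery with Mutual Qualifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Link bribery in group identification asks for a cheapest set of changes to individual qualifications that makes some agents socially qualified and others socially disqualified. For the iterative rules with mutual qualifications, this is a minimum cut problem in which one side must stay connected. Requiring connectivity on both sides leads to Network Diversion, whose complexity on undirected graphs is a long-standing open problem. To our knowledge, no constant-factor approximation was known for either cut problem, even with three terminals.

We give a deterministic $(1+\varepsilon)$-approximation for weighted undirected Network Diversion that runs in $2^{\mathrm{poly}(1/\varepsilon)}|I|^{O(1)}$ time on an instance $I$. We then give a randomized $(1+\varepsilon)$-approximation for connectivity-preserving cuts with $k$ terminals that runs in $F(k,\varepsilon)|I|^{O(1)}$ time, although the exact problem is W[1]-hard. The latter scheme carries over to priced link bribery with mutual qualifications. Without mutuality, no constant factor is achievable for two target agents unless P = NP.

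## 1 Introduction

The Guild of Clockmakers has a simple statute: its founder is a master, and so is everyone who has exchanged letters of recognition with a master. One day, a master is caught selling sundials as chronometers. The council wants him out and computes the cheapest set of letters whose withdrawal separates him from the founder. Unfortunately, this plan also expels the treasurer and the only person who can wind the tower clock.

A second plan protects these two by placing them on the founder's side of the cut. It fails as well. They now form an island, and nobody on the island is recognized by a master. What the council needs is a cheap cut that leaves the protected members *connected* to the founder.

This is an instance of constructive+destructive link bribery, introduced by Boehmer, Bredereck, Knop, and Luo [6]. They showed that the constructive goal alone is fixed-parameter tractable in the number of target agents and that the destructive goal alone is polynomial-time solvable. They left the combination open. The obstacle is not specific to social choice. Minimum cuts are tractable because they can be uncrossed, and uncrossing destroys connectivity. The best-known problem with this obstacle is Network Diversion, where an adversary deletes edges so that all traffic from $s$ to $t$ must use one prescribed link.

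### 1.1 Our Contributions

We show that, in undirected graphs, the obstacle can be overcome at an arbitrarily small loss. Table 1 gives an overview. All algorithms allow arbitrary nonnegative weights encoded in binary.

| Problem | Earlier work | This paper |
|---|---|---|
| Network Diversion | in P on planar graphs [2, 3] | $1+\varepsilon$ in $2^{\mathrm{poly}(1/\varepsilon)}\lvert I\rvert^{O(1)}$ time (Th. 1) |
| Connectivity-preserving cut, three terminals | $O(\log n)$-approximation [13] | special case of Th. 1 |
| Connectivity-preserving cut, $k$ terminals | W[1]-hard [2] | $1+\varepsilon$ in $F(k,\varepsilon)\lvert I\rvert^{O(1)}$ time, randomized (Th. 2) |
| Priced link bribery, mutual | open [6] | as Th. 2, with $k=\lvert A^+\rvert+1$ (Th. 3) |
| Priced link bribery, general | open [6] | no constant factor for two targets (Prop. 1) |

*Table 1: Overview of the results.*

The algorithms rest on three ideas. First, we maintain distance labels as in the Bellman–Ford algorithm. Any cut that is cheaper than the number of distance levels it spans improves a label, whether or not its sides are connected. Second, an optimal solution is either narrow at a given range of levels, so that we can cut it apart cheaply, or it contains paths from a maximum path packing across these levels. Third, a flow that is spread as evenly as possible finds such paths with constant probability.

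We do not settle whether Network Diversion can be solved exactly in polynomial time.

### 1.2 Related Work

The iterative rules go back to Kasher [19] and Kasher and Rubinstein [20]. Erdélyi, Reger, and Yang [15] studied bribery in group identification. Paying per qualification was proposed by Boehmer et al. [6] and by Erdélyi and Yang [16], and was investigated further by Junker [18].

Curet [9] introduced Network Diversion, which is NP-hard on directed graphs. Cullenbine, Wood, and Newman [8] solved the planar case with $s$ and $t$ on a common face. Bentert et al. [2, 3] solved all undirected planar instances and list general graphs as open.

Duan and Xu [14] introduced connectivity-preserving cuts and gave a Dijkstra-like algorithm for three terminals in planar graphs. Bezáková and Langley [5] treated more terminals in planar graphs. For three terminals in general graphs, Duan obtained ratio $O(\sqrt n)$ [12] and then $O(\log n)$ [13]. These are the results closest to ours. Such cut-uncut problems are fixed-parameter tractable in the cut size [7], and other parameters are studied in [4]. A parameterized approximation scheme is known for Min $k$-Cut [21], by different methods.

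We borrow the idea of labeling vertices by partial solutions from Duan and Xu [14], and the shifting argument from Baker [1]. The flow in Lemma 3 is a decreasingly minimal flow as studied by Frank and Murota [17].

### 1.3 Organization

Section 2 defines the problems. Section 3 develops three tools shared by both algorithms. We treat Network Diversion in Section 4 and connectivity-preserving cuts in Section 5. Section 6 returns to bribery, and Section 7 lists open problems.

## 2 Preliminaries

### 2.1 Group Identification and Link Bribery

A profile $\varphi\colon A\times A\to\{-1,1\}$ records whether agent $a$ *qualifies* agent $b$, in which case $\varphi(a,b)=1$. Under the *liberal-start-respecting rule* (LSR), the socially qualified agents are those reachable along qualifications from an agent who qualifies itself. Under the *consensus-start-respecting rule* (CSR), they are those reachable from an agent qualified by everyone.

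In *priced Const+Dest Link Bribery*, we are also given disjoint sets $A^+,A^-\subseteq A$ and a positive price $\pi(a,b)$ for flipping each entry. We seek a cheapest set of flips after which all of $A^+$ and none of $A^-$ are socially qualified. An instance is *mutual* if $\varphi$ and $\pi$ are symmetric. The bribed profile need not be symmetric.

**Example.** Suppose that $a$ qualifies itself and that the pairs $ab$, $bc$, $bd$ qualify each other at prices $1$, $5$, $3$. All other flips cost $5$. Let $A^+=\{c\}$ and $A^-=\{d\}$. Under LSR, deleting $(a,b)$ removes $d$ at cost $1$ but also removes $c$. The optimum deletes $(b,d)$.

### 2.2 Cut Problems

Throughout, $G=(V,E)$ is a connected loopless undirected multigraph with $n$ vertices and $m$ edges. Let $\delta(X)$ be the set of edges leaving $X$ and $f(X)$ its weight. Let $e(X,Y)$ be the weight of the edges between disjoint sets $X$ and $Y$, so that
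$$f(X)+f(Y)=f(X\cup Y)+2e(X,Y).\tag{1}$$
A nonempty vertex set is *connected* if it induces a connected subgraph. If $X$ and $V\setminus X$ are both connected, then $\delta(X)$ is a *bond*. We identify paths with their vertex sets when convenient.

> **Network Diversion**
> *Input:* An edge-weighted graph $G$ and vertices $s\ne t$ and $u\ne v$.
> *Task:* Find a minimum-weight bond that separates $s$ from $t$ and $u$ from $v$.

The traditional formulation asks for a cheapest set of edges whose deletion turns a given edge $uv$ into a bridge between $s$ and $t$. This is the case where $uv$ is an edge of weight zero.

> **Connectivity-Preserving Cut**
> *Input:* An edge-weighted graph $G$, a set $T$ of $k$ terminals, and a vertex $t\notin T$.
> *Task:* Find a connected set $S$ with $T\subseteq S\subseteq V\setminus\{t\}$ minimizing $f(S)$.

Adding to $S$ all components of $G-S$ that avoid $t$ produces a bond of no larger weight. Hence the *three-terminal* case $T=\{s,u\}$ is Network Diversion with $v=t$.

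We assume that $1/\varepsilon\ge 4$ is an integer. It suffices to achieve ratio $1+O(\varepsilon)$ and then rescale $\varepsilon$.

**Observation 1.** *For both problems, it suffices to consider unweighted multigraphs.*

*Proof.* Guess the largest weight $\mu$ in an optimal cut. Replace each edge of weight $w\le\mu$ by $1+\lfloor wm/(\varepsilon\mu)\rfloor$ parallel edges, or by one edge if $\mu=0$. Replace each heavier edge by $5m^2/\varepsilon$ parallel edges. The optimal cut now has at most $2m^2/\varepsilon$ edges, so a $(1+\varepsilon)$-approximate cut uses no heavier edge. Its original weight is at most $(1+\varepsilon)(\mathrm{OPT}+\varepsilon\mu)\le(1+\varepsilon)^2\,\mathrm{OPT}$. ∎

### 2.3 Algorithmic Tools

Besides Menger's theorem and polynomial-time algorithms for minimum cuts and minimum-cost flows, we use two facts.

**Fact 1** ([22]). *Given $F$, $d$, and $\gamma>0$, one can construct in time polynomial in $Fd/\gamma$ a subset of $\{1,\dots,F\}^d$ that meets every product set $R_1\times\dots\times R_d\subseteq\{1,\dots,F\}^d$ of size at least $\gamma F^d$.*

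**Fact 2** (Dreyfus–Wagner dynamic program [11]). *In a graph with nonnegative node and edge weights, a minimum-weight tree containing $k$ given nodes can be found in $3^k$ times polynomial time.*

## 3 Lanes and Robust Sets

### 3.1 Lanes

Let $H=3m$. A *labeling* consists of a function $h\colon V\to\{0,\dots,H\}$ and a possibly empty set of *roots*. For an integer $r\ge0$, define:

- $\mathrm{Hi}_r$, the set of vertices with label greater than $r$;
- $\mathrm{Lo}_r$, the set consisting of the roots, the vertices with label at most $r$, and all neighbors of the latter;
- the *bag* $V_r=\mathrm{Lo}_r\cap\mathrm{Hi}_r$.

Every path from $\mathrm{Lo}_r$ to $\mathrm{Hi}_r$ meets $V_r$, namely in its first vertex with label greater than $r$. The *level* of an edge $xy$ is $\min(h(x),h(y))$. We write $q_X(a,b)$ for the number of edges of $\delta(X)$ with level in $(a,b]$.

For $a\le b$, the multiset $\mathcal P(a,b)$ of *lanes* consists of

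- $H$ copies of each vertex of $\mathrm{Lo}_a\cap\mathrm{Hi}_b$, viewed as one-vertex paths, and
- a fixed maximum family of edge-disjoint paths from $\mathrm{Lo}_a$ to $\mathrm{Hi}_b$ in $G-(\mathrm{Lo}_a\cap\mathrm{Hi}_b)$ with no inner vertex in $\mathrm{Lo}_a\cup\mathrm{Hi}_b$.

Lanes are counted with multiplicity and can be computed by maximum flow. An *$(a,b)$-split* of $X$ is a partition of $X$ into possibly empty sets $X'\supseteq X\cap\mathrm{Lo}_a$ and $X''\supseteq X\cap\mathrm{Hi}_b$. Its *cost* is $e(X',X'')$.

**Lemma 1.**
*(a) Every lane of $\mathcal P(a,b)$ meets the bags $V_a,\dots,V_b$ and lies in $\mathrm{Hi}_a\cap\mathrm{Lo}_b$.*
*(b) If $X$ contains exactly $j<H$ lanes of $\mathcal P(a,b)$, then $X$ has an $(a,b)$-split of cost at most $j+q_X(a,b)$.*

*Proof.* For $a\le r\le b$, each lane runs from $\mathrm{Lo}_r$ to $\mathrm{Hi}_r$ and thus meets $V_r$. One-vertex lanes clearly lie in $\mathrm{Hi}_a\cap\mathrm{Lo}_b$. Each edge of a longer lane has an end outside $\mathrm{Lo}_a$ and an end outside $\mathrm{Hi}_b$. Its level is therefore in $(a,b]$, and both its ends lie in $\mathrm{Hi}_a\cap\mathrm{Lo}_b$. This proves (a).

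In (b), $X$ is disjoint from $\mathrm{Lo}_a\cap\mathrm{Hi}_b$ because $j<H$. A lane with an edge inside $X$ either lies in $X$ or uses an edge of $\delta(X)$. So there are at most $j+q_X(a,b)$ such lanes. If $G[X]$ had more edge-disjoint paths from $\mathrm{Lo}_a$ to $\mathrm{Hi}_b$, we could shorten them and substitute them for these lanes, contradicting maximality. Menger's theorem gives the split. ∎

### 3.2 Robust Sets

Let $Q$ be connected. A set $W$ with $Q\subseteq W\subsetneq V$ is *$\Lambda$-robust around $Q$* if
$$f(W\setminus Y)\le(\Lambda+2)\,e(Y,W\setminus Y)\qquad\text{whenever }Q\subseteq Y\subseteq W.$$
In words, whatever can be cut off from $Q$ cheaply has a small boundary. Taking for $Y$ the component of $G[W]$ that contains $Q$ shows that robust sets are connected.

**Lemma 2.** *Let $X\subsetneq V$ with $f(X)\le D$, and let $\sigma>0$ and $\Lambda\ge4D/\sigma$. Let $\mathcal Q$ be a family of connected sets such that every subset of $X$ containing a member of $\mathcal Q$ has $f$-value at least $\sigma$. Then $X$ can be partitioned into a set $X_0$ containing no member of $\mathcal Q$ and at most $2D/\sigma$ sets that are $\Lambda$-robust around members of $\mathcal Q$. Each part has $f$-value at most $D$, and at most $2D^2/(\sigma\Lambda)$ edges join different parts.*

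*Proof.* Let $X'$ be the part of $X$ not yet assigned. We maintain $f(X')\le D$. If $X'$ contains some $Q\in\mathcal Q$, remove a set $W$ with $Q\subseteq W\subseteq X'$ that minimizes $f(W)+\Lambda e(W,X'\setminus W)$.

Since $X'$ itself is a candidate, $f(W)\le D$ and $e(W,X'\setminus W)\le D/\Lambda$. By (1),
$$f(X'\setminus W)\le f(X')-\sigma+2D/\Lambda\le f(X')-\sigma/2.$$
So there are at most $2D/\sigma$ steps, and the bound on the edges follows.

Let $Q\subseteq Y\subseteq W$. We have $e(Y,X'\setminus Y)\le e(W,X'\setminus W)+e(Y,W\setminus Y)$. The choice of $W$ therefore gives $f(W)-f(Y)\le\Lambda e(Y,W\setminus Y)$. By (1), $W$ is robust. ∎

### 3.3 Sampling Lanes

The next lemma finds a lane inside an unknown robust set, knowing only $Q$. The idea is that an evenly spread flow cannot keep leaking out of the set, because each order of magnitude at which it leaks uses up new boundary edges.

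**Lemma 3.** *Let $N=2m+nH$. Given a connected set $Q$, a nonempty $\mathcal P=\mathcal P(a,b)$, and an integer $\rho\ge2$, one can compute in time polynomial in $N$ and $\rho^\rho$ a list of $F=N\rho^{\rho+1}$ lanes of $\mathcal P$ with the following property. Suppose that $W$ is $\Lambda$-robust around $Q$ and that, for some $\lambda>0$,*

1. *$W$ contains at least $\lambda$ lanes of $\mathcal P$,*
2. *every subset of $W$ containing a lane of $\mathcal P$ has $f$-value at least $\lambda$, and*
3. *$8(\Lambda+2)f(W)\le\rho\lambda$.*

*Then at least a fraction $1/(2\rho^{\rho+1})$ of the entries lie in $W$.*

*Proof.* Contract $Q$ to a source $o$. Add a sink $z$ and, for each lane, an edge from its first vertex to $z$. The network has at most $N$ edges. Compute an integral $o$–$z$ flow $\psi$ of value $F$ minimizing $\sum_e(2N)^{|\psi(e)|}$. This is a convex minimum-cost flow problem, solvable in time polynomial in $N$ and $F$, and its optimum is acyclic. List each lane as often as the flow on its sink edge indicates.

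An *exit* is a network edge leaving $W$. It is *good* if it is the sink edge of a lane contained in $W$, and *bad* otherwise. Each bad sink edge belongs to a lane that uses its own edge of $\delta(W)$. With $\kappa=\lceil\lambda/(\Lambda+2)\rceil$, the number of bad exits is thus at most $2f(W)\le\rho\kappa/4$. Let $\Gamma$ be the total flow on good exits. We show that $\Gamma\ge N/2$.

**Disjoint paths.** There are $\kappa$ edge-disjoint $o$–$z$ paths that run inside $W$ and end with good exits. Otherwise, by Menger's theorem, there is a set $Y$ with $Q\subseteq Y\subseteq W$ such that $e(Y,W\setminus Y)$ plus the number of good exits at $Y$ is less than $\lambda/(\Lambda+2)$. By condition 1, some lane then lies in $W\setminus Y$. Condition 2 and robustness give $\lambda\le f(W\setminus Y)<\lambda$, a contradiction.

**One threshold.** Let $\tau\ge1$ be an integer smaller than the maximum flow on an edge. Call a path *light* if each of its edges carries less than $\tau$ in the direction of travel, where opposite flow counts as negative. Let $U$ be the set of vertices with a light path to $z$. Every edge between $U$ and its complement carries at least $\tau$ into $U$.

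No flow-carrying path from a vertex of $U$ to $z$ contains an edge with flow greater than $\tau$. Otherwise, move one unit from this path to a light path with the same start. Each edge whose absolute flow increases ends up with at most $\tau$, which adds less than $N(2N)^\tau$ to the cost. The heavy edge saves at least $(2N-1)(2N)^\tau$. This contradicts optimality.

Hence $o\notin U$, and every edge carries at most $\tau$ away from a vertex of $U$. Each of the $\kappa$ paths enters $U$ along an edge carrying at least $\tau$. This edge is a good exit or ends in $U\cap W$. Flow can leave $U\cap W$ only through exits. Therefore,
$$\Gamma+\big(\text{total outflow on bad exits with outflow at most }\tau\big)\ge\kappa\tau.\tag{2}$$

**Many thresholds.** Let $\tau_0=\lceil N/\kappa\rceil$, so that $N\le\kappa\tau_0\le2N$. Suppose that $\Gamma<N/2$. Then some bad exit carries more than $(F-N)/(\rho\kappa/4)\ge\tau_0\rho^\rho$. So (2) applies to $\tau=\tau_0\rho^i$ for $i=0,\dots,\rho$.

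For each such $\tau$, the bad exits with outflow at most $\tau$ carry more than $\kappa\tau/2$ in total. Those with outflow at most $\tau/\rho$ carry at most $\kappa\tau/4$. Thus more than $\kappa/4$ bad exits have outflow in $(\tau/\rho,\tau]$. These $\rho+1$ ranges are disjoint, so there are more than $\rho\kappa/4$ bad exits, a contradiction. ∎

## 4 Network Diversion

A *witness* is a set $K$ such that $\delta(K)$ is a bond separating $s$ from $t$ and $u\notin K$. The solutions are exactly the bonds of the witnesses that contain $v$.

The algorithm stores witnesses. It lets $h(y)$ be the least $f(K)$ over the stored witnesses $K$ containing $y$, or $H$ if there is none. In particular, $h(u)=H$. The roots are $s$ and $t$.

A set *divides* a bag if it contains some but not all of its vertices. A *violation* is a set $X$ that divides more than $f(X)$ of the bags $V_0,\dots,V_{H-1}$. This definition does not mention connectivity, and that is why it is useful.

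### 4.1 Improving the Labels

**Lemma 4.** *Given a violation, one can find in polynomial time a witness that decreases some label.*

*Proof.* The cut of the violation is a disjoint union of bonds. Two vertices separated by the cut are separated by one of these bonds. So some bond $\delta(K)$, with $u\notin K$, divides more than $f(K)$ bags. Let $V_a$ and $V_b$ be the first and last bag that it divides, and choose $y\in K\cap V_b$. Then $h(y)>b\ge a+f(K)$. If $K$ separates $s$ from $t$, it is the desired witness.

Otherwise, let $S\in\{K,V\setminus K\}$ be the side containing $s$ and $t$, and choose $p\in V_a\setminus S$. As $p$ is not a root and $h(p)>a$, it has a neighbor $x$ with $h(x)\le a$. Let $K'$ be a stored witness with $x\in K'$ and $f(K')\le a$. Then $p\notin K'$.

Contract all edges outside $\delta(K)\cup\delta(K')$ to obtain $G'$. Both cuts remain bonds, and every bond lies within one block. If $G'$ had a cut vertex, its blocks would therefore have the edge sets $\delta(K)$ and $\delta(K')$. The block $\delta(K')$ is connected, so it would lie on one side of $K$. However, it contains the edge $xp$ with $p\notin S$. It also contains an edge inside $S$, because $S$ is connected and $K'$ separates $s$ from $t$. So $G'$ has no cut vertex.

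In $G'$, the images of $s$ and $t$ are distinct, as are those of $y$ and $u$. By Menger's theorem, $G'$ has two vertex-disjoint paths from $\{s,t\}$ to $\{y,u\}$. Extend them greedily to a partition of $G'$ into two connected sets. The preimage of the set containing $y$ is a witness with $f$-value at most $f(K)+a<h(y)$. ∎

### 4.2 Finding a Violation

We first cut a solution apart at narrow places. This yields a cheap set that contains many lanes, and avoids many lanes, in a bounded number of intervals. Let $P=40/\varepsilon^2$. For $I=[a,b]$, write $\mathcal P(I)=\mathcal P(a,b)$.

**Lemma 5.** *Suppose that $Z$ divides $V_0,\dots,V_{L-1}$, where $1\le L\le H$, and that $f(Z)\le(1-2\varepsilon)L$. Then there are a set $W$, integers $a_0\ge0$ and $\sigma\ge1$, and a family $\mathcal I$ of intervals of the form $[a_0+i\sigma,\ a_0+(i+1)\sigma-1]\subseteq[0,L-1]$ with $0\le i<P$, such that*

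- *$f(W)\le(|\mathcal I|-\varepsilon/2)\sigma$, and*
- *for each $I\in\mathcal I$, both $W$ and $V\setminus W$ contain at least $\sigma$ lanes of $\mathcal P(I)$.*

*Proof.* **Segments.** Call $[a,b]$ *narrow* if $Z$ or $V\setminus Z$ has an $(a,b)$-split of cost at most $q_Z(a,b)+b-a$. For $a<L$, the interval $[a,a]$ is not narrow: both sides meet $V_a$, so neither has a split.

Put $a_1=0$. Let $a_{i+1}$ be the least $b$ with $a_i<b<L$ for which $[a_i,b]$ is narrow, or $L$ if there is none. Stop at $a_{p+1}=L$. *Segment* $i$ is $[a_i,a_{i+1}-1]$, and it is not narrow. Let $\ell_i$ be its number of levels and $q_i=q_Z(a_i,a_{i+1})$.

If $[a,b]$ lies in segment $i$, both sides of $Z$ contain at least $\ell_i$ lanes of $\mathcal P(a,b)$. Otherwise, Lemma 1 gives an $(a,b)$-split of cost at most $q_Z(a,b)+\ell_i-1$. This is also an $(a_i,a_{i+1}-1)$-split, so the segment would be narrow.

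**Shifting.** Let $M=5/\varepsilon$. *Mark* the indices in a residue class modulo $M$ for which
$$\sum_{i\text{ marked}}(2q_i+3\ell_i)\le\frac{2f(Z)+3L}{M}<\varepsilon L.$$
The marked indices separate the other segments into possibly empty *runs* of fewer than $M$ consecutive segments. We assign a set to each run, from left to right. We maintain a set $Y$, initially $Z$, that agrees with $Z$ or $V\setminus Z$ on $\mathrm{Hi}_{a_j}$, where $a_j$ is the level at which the current run starts.

Suppose that the current run is followed by a marked index $i<p$. Some $\tilde Z\in\{Z,V\setminus Z\}$ has an $(a_i,a_{i+1})$-split $(\tilde Z',\tilde Z'')$ of cost at most $q_i+\ell_i$. Let $X\in\{Y,V\setminus Y\}$ agree with $\tilde Z$ on $\mathrm{Hi}_{a_j}$. Since $\tilde Z''$ avoids $\mathrm{Lo}_{a_i}$, this set and all its neighbors lie in $\mathrm{Hi}_{a_j}$. Hence $\tilde Z''\subseteq X$ and $e(\tilde Z'',X\setminus\tilde Z'')\le q_i+\ell_i$. Assign $X\setminus\tilde Z''$ to the run and continue with $Y=\tilde Z''$. If no marked index below $p$ remains, assign $Y$ to the run and stop.

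By Lemma 1(a), each assigned set agrees with $Z$ or $V\setminus Z$ on all lanes of all intervals within its run. By (1), the $f$-values of the assigned sets sum to at most $f(Z)+\sum_{\text{marked}}2(q_i+\ell_i)$. The runs have $L-\sum_{\text{marked}}\ell_i$ levels in total. By the choice of the marked indices, some run with $D\ge1$ levels therefore has an assigned set $W$ with $f(W)<(1-\varepsilon)D$.

**Rounding.** Let $a_0$ be the first level of this run and $\sigma=\lceil\varepsilon D/(8M)\rceil\le D$. Let $\mathcal I$ contain those intervals of the stated form that lie within a single segment of the run. They satisfy $i<D/\sigma\le P$. They miss at most $2(\sigma-1)$ levels per segment, and thus at most $\varepsilon D/4$ levels altogether. Hence $|\mathcal I|\sigma\ge f(W)+3\varepsilon D/4\ge f(W)+\varepsilon\sigma/2$. Each interval lies in a segment with $\ell_i\ge\sigma$, which gives the required lanes. ∎

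Guessing two lanes per interval would already find a violation in $m^{O(P)}$ time. Robust sets allow us to guess only two lanes altogether.

**Lemma 6.** *There is a deterministic $2^{\mathrm{poly}(1/\varepsilon)}m^{O(1)}$-time algorithm that outputs a violation or reports failure. It outputs a violation whenever a set $Z$ as in Lemma 5 exists.*

*Proof.* Put $\Lambda=64P^3/\varepsilon$ and $\rho=32(\Lambda+2)P^2$.

**Algorithm.** First, for every interval $I\subseteq[0,H-1]$ and every two vertex-disjoint lanes of $\mathcal P(I)$, compute a minimum cut between these lanes. It divides all bags of $I$. If no violation appears, we know:

(∗) *Every set that contains one lane of $\mathcal P(I)$ and is disjoint from another has $f$-value at least the number of levels of $I$.*

Next, try all $a_0$, $\sigma$, and $\mathcal I$ of the form in Lemma 5, and all pairs $Q^+,Q^-$ of lanes of arbitrary intervals. For each $I\in\mathcal I$, compute the lists of Lemma 3 for $(Q^+,\mathcal P(I))$ and $(Q^-,\mathcal P(I))$, skipping $\mathcal I$ if some $\mathcal P(I)$ is empty.

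Apply Fact 1 with $d=2|\mathcal I|$ and $\gamma=(2\rho^{\rho+1})^{-2P}$. Each resulting point selects one entry from every list. Let $U^+$ and $U^-$ be the unions of the entries selected for $Q^+$ and $Q^-$. If they are disjoint, compute a minimum cut between them. It divides at least $|\mathcal I|\sigma$ bags, and we output it if it is a violation. The running time is as claimed.

**Correctness.** Take $W$, $\sigma$, and $\mathcal I$ from Lemma 5. Apply Lemma 2 to $W$ with $D=P\sigma$, letting $\mathcal Q$ consist of the lanes of the intervals in $\mathcal I$. Its hypothesis holds by (∗). We obtain at most $2P$ robust parts, and at most $c=\varepsilon\sigma/(32P)$ edges between different parts.

For each $I\in\mathcal I$, at most $c$ of the lanes in $W$ meet two parts, and none lies in $X_0$. So some robust part contains at least $\sigma/(4P)$ lanes of $\mathcal P(I)$. Assign $I$ to this part. The $f$-values of the parts sum to at most $f(W)+2c\le(|\mathcal I|-\varepsilon/4)\sigma$. Hence some robust part $W^+$, with assigned family $\mathcal I^+$, satisfies
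$$f(W^+)\le|\mathcal I^+|\sigma-\frac{\varepsilon\sigma}{8P}.$$

Repeat the argument for $V\setminus W^+$ and $\mathcal I^+$. This set contains $V\setminus W$ and thus at least $\sigma$ lanes per interval. Property (∗) applies because $W^+$ contains a lane of each interval in $\mathcal I^+$. Since $2c<\varepsilon\sigma/(8P)$, we obtain a robust set $W^-$ disjoint from $W^+$ and a family $\mathcal I^-\subseteq\mathcal I^+$ with $f(W^-)<|\mathcal I^-|\sigma$. For each $I\in\mathcal I^-$, both $W^+$ and $W^-$ contain at least $\sigma/(4P)$ lanes of $\mathcal P(I)$.

Consider the iteration with the family $\mathcal I^-$ and the lanes $Q^\pm$ around which $W^\pm$ are robust. By (∗) and the choice of $\rho$, Lemma 3 applies to both sets with $\lambda=\sigma/(4P)$. The selections with $U^+\subseteq W^+$ and $U^-\subseteq W^-$ thus form a product set of density at least $\gamma$, and we try one of them. Its minimum cut has at most $f(W^-)<|\mathcal I^-|\sigma$ edges and is a violation. ∎

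**Theorem 1.** *Network Diversion on weighted undirected graphs has a deterministic $(1+\varepsilon)$-approximation running in $2^{\mathrm{poly}(1/\varepsilon)}|I|^{O(1)}$ time.*

*Proof.* Apply Observation 1 and start with no witnesses. As long as Lemma 6 finds a violation, store the witness from Lemma 4. There are at most $nH$ rounds.

Let $\delta(Z)$ be an optimal bond, and let $L=h(v)$ at the end. Each side of $Z$ is connected and contains one of $s,t$ and one of $u,v$. For $r<L$, we have $s,t\in\mathrm{Lo}_r$ and $u,v\in\mathrm{Hi}_r$. So $Z$ divides $V_0,\dots,V_{L-1}$. As no violation was found, $L<f(Z)/(1-2\varepsilon)<H$. Thus a stored witness contains $v$ and has $f$-value less than $\mathrm{OPT}/(1-2\varepsilon)$. If the instance is infeasible, no witness ever contains $v$. ∎

## 5 Connectivity-Preserving Cuts

With many terminals, the branches of a solution can share their boundary, so one cannot simply add up pairwise costs. We show that substantial sharing occurs only in robust sets. We find substitutes for these sets by sampling, and then solve a Steiner tree problem.

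### 5.1 Setup

Assume that $k\ge2$ and that $G$ is unweighted. After discarding the components of $G-t$ without terminals, we may assume that $G-t$ is connected, as otherwise the instance is infeasible. For $X\subseteq V\setminus\{t\}$, let
$$g(X)=\min\{f(S): X\subseteq S\subseteq V\setminus\{t\}\}.$$
This function is monotone, submodular, and computable by a minimum cut. If $X$ is connected, then so is some minimizing $S$. It therefore suffices to find a connected $X\supseteq T$ with small $g(X)$.

Fix an optimal solution $Z$, and guess $D=f(Z)$ by trying all values. We use the parameters
$$\theta=\frac{\varepsilon D}{k},\qquad \sigma=\frac{\varepsilon\theta^2}{8D},\qquad \Lambda=\frac{2D}{\varepsilon\sigma},\qquad \lambda=\frac{\theta}{8(\Lambda+2)},\qquad J=\frac D\lambda,$$
$$a_i=\frac\theta2\Big(\frac\varepsilon2\Big)^{J-i}\quad(0\le i\le J),\qquad \eta=a_0 .$$
The numbers $\Lambda$ and $J$ are integers depending only on $k$ and $\varepsilon$. The ratios of the other parameters to $D$ also depend only on $k$ and $\varepsilon$. By replacing every edge with suitably many parallel edges, we may assume that all parameters are integers. Since $\eta\le\theta/(2J)$, we have $\eta\le\min(\sigma,\lambda)$.

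For a connected set $B$ avoiding $t$ and a vertex $y\ne t$, let $d(B,y)$ be the least $g(C)$ over connected sets $C\supseteq B\cup\{y\}$ avoiding $t$. After contracting $B$, this is a three-terminal problem. Theorem 1 thus gives such a set $C(B,y)$ with
$$g(C(B,y))\le\Big(1+\frac{\eta}{2D}\Big)d(B,y).$$
For $y\in B$, we take $C(B,y)=B$. Define a labeling without roots by $h_B(y)=g(C(B,y))-g(B)$ and $h_B(t)=H$. Then
$$d(B,y)\le g(B)+h_B(y)\le d(B,y)+\eta\qquad\text{whenever }d(B,y)\le2D.\tag{3}$$
For $B=\{x\}$, we write $h_x$ and $d(x,y)$. The function $d(x,y)$ is symmetric, satisfies the triangle inequality, and is at most $D$ on $Z$.

Let $Q$ be a lane of $\mathcal P(a,b)$ for $h_B$, where $a<H$ and $t\notin Q$. It contains or is adjacent to a vertex $x$ with $h_B(x)\le a$. We call the connected set $B'=C(B,x)\cup Q$ the *extension* of $B$ by $Q$. The lane also contains a vertex $y$ with $h_B(y)>b$. If $d(B,y)\le2D$, then (3) and $g(B')\le g(B)+a+g(Q)$ give
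$$g(B')\ge g(B)+b-\eta\qquad\text{and}\qquad g(Q)\ge b-a-\eta.\tag{4}$$

A *seed* is a set $Q$ avoiding $t$ with $g(Q)\ge\sigma$ that is a single vertex or a lane of some labeling $h_x$. There are polynomially many seeds.

### 5.2 Decomposing the Optimum

Call a set *small* if $d(x,y)\le16\theta$ for all its vertices $x,y$ and $g(\{x\})<\sigma$ for all its vertices $x$.

**Lemma 7.** *The set $Z$ has a partition into connected parts whose $f$-values sum to at most $(1+4\varepsilon)D$. At most $2D/\sigma$ parts are $\Lambda$-robust around a seed and have $f$-value at most $D$. All other parts are small.*

*Proof.* Apply Lemma 2 to $Z$ and the seeds. At most $\varepsilon D$ edges join different parts. It remains to cut the seed-free set $X_0$ into small connected sets by deleting at most $\varepsilon D$ further edges. For $x,y\in X_0$, we have $g(\{x\})<\sigma$, so (3) gives
$$h_x(y)\le d(x,y)+\eta\qquad\text{and}\qquad d(x,y)\le h_x(y)+\sigma.$$

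Let $x\in X_0$ and $\alpha\in\{\theta,6\theta\}$, and consider the labeling $h_x$. Divide $(\alpha,\alpha+\theta]$ into intervals $(a,a+2\sigma]$. One of them satisfies $q_{X_0}(a,a+2\sigma)\le2\sigma D/\theta=\varepsilon\theta/4$. By (4), a lane of $\mathcal P(a,a+2\sigma)$ inside $X_0$ would be a seed, so there is none. Lemma 1 gives a set $Y(x,\alpha)$ with
$$X_0\cap\mathrm{Lo}_\alpha\subseteq Y(x,\alpha)\subseteq\{y\in X_0:h_x(y)\le\alpha+\theta\}$$
that has at most $\varepsilon\theta/4$ edges to the rest of $X_0$.

Call $x$ *far-reaching* if its component in $G[X_0]$ contains a vertex $y$ with $h_x(y)>\theta$. Let $\mathcal N$ be a maximal set of far-reaching vertices with pairwise distances greater than $5\theta$. For $x\in\mathcal N$, all vertices of $Y(x,\theta)$ are within distance $2\theta+\sigma\le5\theta/2$ of $x$. These sets are therefore pairwise disjoint.

Each $Y(x,\theta)$ contains a path from $x$ to a vertex with label greater than $\theta$: follow a path in $X_0$ up to its first such vertex. So its $f$-value is at least $\theta-\eta\ge\theta/2$, and it has at least $\theta/4$ edges leaving $X_0$. As $f(X_0)\le D$, we obtain $|\mathcal N|\le4D/\theta$.

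For every $x\in\mathcal N$, delete the edges between $Y(x,6\theta)$ and the rest of $X_0$. These are at most $\varepsilon D$ edges. By maximality of $\mathcal N$, every far-reaching vertex lies in some $Y(x,6\theta)$, and so does its entire remaining component. All vertices of this component are within distance $8\theta$ of $x$, so the component is small. A component without far-reaching vertices has pairwise distances at most $\theta+\sigma$ and is small as well. ∎

### 5.3 Growing Hubs

We replace a robust part by a connected set, its *hub*, that costs little more and from which every vertex of the part can be reached cheaply. The hub need not lie inside the part. It grows by lanes inside the part, which are attached by much cheaper connections that may leave the part.

**Lemma 8.** *There is a randomized procedure that, given a seed $Q$, outputs connected sets avoiding $t$ in $F_1(k,\varepsilon)m^{O(1)}$ time and has the following property. Let $W\subseteq Z$ be $\Lambda$-robust around $Q$ with $f(W)\le D$. With probability at least $1/F_1(k,\varepsilon)$, some output $B$ satisfies $g(B)\le(1+2\varepsilon)f(W)$ and $h_B(y)\le\theta$ for all $y\in W$. Here $F_1$ is a computable function.*

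*Proof.* Put $\rho=8(\Lambda+2)D/\eta$. Start with $B=Q$ and perform $2D/\eta$ rounds. In each round, choose $i\in\{1,\dots,J\}$ uniformly. Apply Lemma 3 to $Q$ and the lanes $\mathcal P(a_{i-1},a_i)$ of $h_B$, draw a uniform entry, and extend $B$ by it. Stop early if there is no lane or the drawn lane contains $t$. Output every set $B$ that occurs.

Consider the invariant
$$g(B\cup W)\le f(W)+\varepsilon g(B),\tag{5}$$
which holds initially. It implies $g(B)\le f(W)/(1-\varepsilon)\le(1+2\varepsilon)f(W)$ and $g(B\cup W)\le2D$. Since $B\cup W$ is connected, (3) and (4) apply to the vertices and lanes in $W$.

Suppose that (5) holds and that $h_B(y)>\theta$ for some $y\in W$. For some $i$, the pair $(a,b)=(a_{i-1},a_i)$ satisfies $q_W(a,b)\le D/J=\lambda$. We claim that $W$ contains at least $\lambda$ lanes of $\mathcal P(a,b)$.

Otherwise, Lemma 1 gives an $(a,b)$-split $(Y,W\setminus Y)$ of cost at most $2\lambda$. We have $Q\subseteq Y$, because $Q\subseteq B$ has label zero, and $y\notin Y$. By robustness, $f(W\setminus Y)\le\theta/4$. The component of $y$ in $G[W\setminus Y]$ has a neighbor $x\in Y$, and $h_B(x)\le b\le\theta/2$. Adding this component to $C(B,x)$ shows that $d(B,y)\le g(B)+3\theta/4$. By (3), $h_B(y)\le\theta$, a contradiction.

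Recall that $b=2a/\varepsilon$ and $a\ge\eta$. By (4), every lane in $W$ has $g$-value at least $\eta$. Hence Lemma 3 applies with $\eta$ in place of its parameter $\lambda$. With probability at least $1/(2J\rho^{\rho+1})$, the round chooses this $i$ and a lane inside $W$. In that case, the extension $B'$ satisfies
$$g(B')\ge g(B)+a/\varepsilon\qquad\text{and}\qquad g(B'\cup W)\le g(B\cup W)+a.$$
The first inequality follows from (4). The second follows from submodularity, since the lane lies in $W$ and the connection $C(B,x)\supseteq B$ has $g$-value at most $g(B)+a$.

So (5) is preserved and $g(B)$ grows by more than $\eta$. Since (5) implies $g(B)\le2D$, fewer than $2D/\eta$ such rounds lead to a set $B$ as required. The number of rounds and their success probability are bounded in terms of $k$ and $\varepsilon$. ∎

**Theorem 2.** *For some computable function $F$, there is a randomized algorithm for weighted undirected Connectivity-Preserving Cut that runs in $F(k,\varepsilon)|I|^{O(1)}$ time and returns a $(1+\varepsilon)$-approximate solution with probability at least $1/2$.*

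*Proof.* Run Lemma 8 repeatedly for every seed. A number of repetitions depending only on $k$ and $\varepsilon$ ensures that, with probability at least $1/2$, every robust part from Lemma 7 receives a set $B$ as in Lemma 8. Assume that this happens.

**Algorithm.** The *hubs* are all sets produced, together with all singletons other than $\{t\}$. The *ports* are the edges of $G-t$ and the terminals, where a terminal is its own only end. Build a complete bipartite graph on hubs and ports. Hub $B$ has weight $g(B)$, and ports have weight zero. The edge between $B$ and a port has weight $\min h_B(y)$, taken over the ends $y$ of the port.

By Fact 2, compute a minimum-weight tree containing the terminal ports. Let $X$ be the union of the sets $C(B,y)$ that belong to its edges. Sets at the same hub intersect, and sets at the same port intersect or are adjacent. So $X$ is connected and contains $T$. By submodularity, $g(X)$ is at most the weight of the tree. We return the best solution over all guesses of $D$.

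**Ratio.** Attach each terminal as a leaf to its part of $Z$, and connect the parts by edges of $G[Z]$. Take a minimal subtree containing the terminals. Its edges correspond to ports. It has $k$ leaves, so its degrees of at least three sum to at most $3k$. Replace each part $W$ of this subtree by a hub joined to its ports:

- If $W$ has degree two, with port ends $x,y\in W$, use $\{x\}$. This costs at most $(1+\varepsilon)d(x,y)\le(1+\varepsilon)f(W)$.
- If $W$ is small and has larger degree, use $\{x\}$ for any $x\in W$. This costs at most $18\theta$ per port, including the weight of the hub.
- If $W$ is robust and has larger degree, use its set from Lemma 8. This costs at most $(1+2\varepsilon)f(W)$ plus $\theta$ per port.

The result connects the terminal ports and has weight at most
$$(1+2\varepsilon)(1+4\varepsilon)D+54k\theta=(1+O(\varepsilon))D.\qquad∎$$

## 6 Iterative Rules

We now apply Theorem 2 to bribery. Existing qualifications become edges. Inserting a qualification is modeled by a vertex that provides a connection but is expensive to separate from $t$.

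**Theorem 3.** *For LSR and CSR, priced Const+Dest Link Bribery on mutual instances has a randomized $(1+\varepsilon)$-approximation running in $F(|A^+|+1,\varepsilon)|I|^{O(1)}$ time. The set $A^-$ may be arbitrarily large.*

*Proof.* **LSR:** The vertices are the agents, a root $\omega$, and $t$. Let the pair $\{\omega,a\}$ represent the entry $(a,a)$, and let a pair of distinct agents represent the two entries between them. For a pair representing a qualification, add an edge whose weight is the price. For any other such pair, add a new vertex joined to both members by edges of weight zero and to $t$ by an edge whose weight is the price. Merge $A^-$ into $t$, and add edges of weight zero from $t$ to all other vertices. Let $T=A^+\cup\{\omega\}$.

Given a solution $S$, delete all qualifications from agents in $S$ to agents outside $S$, and all self-qualifications outside $S$. Take a spanning tree of $G[S]$ rooted at $\omega$. For each new vertex with a child, insert the corresponding qualification, directed away from the root. This costs at most $f(S)$, and exactly the agents in $S$ are socially qualified.

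Conversely, consider a successful bribery. Let $S$ consist of $\omega$, the socially qualified agents, and the new vertices of the qualifications inserted among these agents. Then $S$ is connected, contains $T$, and avoids $t$. Each edge of positive weight in $\delta(S)$ corresponds to a distinct flip. So $f(S)$ is at most the cost of the bribery.

**CSR:** If $A^+=\emptyset$, the problem is polynomial-time solvable [6, Theorem 2]. Otherwise, guess an agent $a^*\notin A^-$ who is qualified by everyone after the bribery, and pay for the missing qualifications of $a^*$. The socially qualified agents are then exactly those reachable from $a^*$, and the entries $(\cdot,a^*)$ do not affect this set. Use the construction above on the original profile, with $a^*$ as the root and without the pairs for self-qualifications. The first translation never changes an entry $(\cdot,a^*)$, and the second can ignore these entries. ∎

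Neither the approximation nor the mutuality can be dropped. Part (b) below adapts a reduction of Duan and Xu [14] for vertex cuts.

**Proposition 1.**
*(a) For LSR, priced Const+Dest Link Bribery on mutual instances is W[1]-hard with respect to $|A^+|$, even if $|A^-|=1$.*
*(b) For both rules, general instances with $|A^+|=|A^-|=1$ have no polynomial-time constant-factor approximation unless P = NP.*

*Proof.* (a) Unweighted Connectivity-Preserving Cut is W[1]-hard with respect to $k$ [2]. Turn its edges into mutual qualifications of price one, and let one terminal qualify itself. Price all other flips above the budget. Put $A^+=T$ and $A^-=\{t\}$. Successful briberies within the budget then correspond to feasible cuts within the budget.

(b) Take a Set Cover instance with elements $1,\dots,p$ and sets $S_1,\dots,S_q$. Create agents $c_0,\dots,c_p$, $y_1,\dots,y_q$, and $z$, and an agent $x_{ij}$ whenever $i\in S_j$. Everyone qualifies $c_0$. The remaining qualifications are
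$$c_{i-1}\to x_{ij},\qquad x_{ij}\to c_i,\qquad x_{ij}\to y_j,\qquad y_j\to z.$$
Deleting $c_{i-1}\to x_{ij}$ costs $1$, deleting $y_j\to z$ costs $pq$, and every other flip costs $pq^2$. Let $A^+=\{c_p\}$ and $A^-=\{z\}$. Both rules start from $\{c_0\}$.

Given a cover of size $r$, delete $y_j\to z$ for its sets and $c_{i-1}\to x_{ij}$ for all other sets. This bribery is successful and costs at most $pq(r+1)\le2pqr$.

Conversely, consider a successful bribery of cost $C$. If $C\ge pq^2$, then all $q$ sets form a cover of size at most $C/(pq)$. Otherwise, a path from $c_0$ to $c_p$ visits some $x_{ij}$ for each $i$, and each corresponding qualification $y_j\to z$ has been deleted. These sets form a cover of size at most $C/(pq)$. Since Set Cover is NP-hard to approximate within any constant [10], the claim follows. ∎

## 7 Conclusion

We gave efficient approximation schemes for Network Diversion and, with the number of terminals as a parameter, for connectivity-preserving cuts in general undirected graphs. For link bribery under the iterative rules, this means that the cost of reaching a combined goal can be estimated to any fixed precision if qualifications are mutual and few agents must be included. With general priced qualifications, even a constant-factor estimate is hard for two target agents.

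Several questions remain. The main one is whether the dependence on $1/\varepsilon$ in Theorem 1 can be made polynomial, which would put unweighted Network Diversion in P. Another is whether one can prescribe which of $u$ and $v$ lies on the side of $s$; the proof of Lemma 4 has no control over this choice. Finally, we made no attempt to optimize the function in Theorem 2, and it would be interesting to obtain a deterministic scheme with single-exponential dependence on $k$.

## References

[1] B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41, 1994.

[2] M. Bentert, P. G. Drange, F. V. Fomin, P. A. Golovach, and T. Korhonen. Two-sets cut-uncut on planar graphs. ICALP 2024. arXiv:2305.01314.

[3] M. Bentert, P. G. Drange, F. V. Fomin, and S. Simonnes. Planar network diversion. arXiv:2502.16714, 2025.

[4] M. Bentert, F. V. Fomin, F. Hauser, and S. Saurabh. The parameterized complexity landscape of two-sets cut-uncut. arXiv:2408.13543, 2024.

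[5] I. Bezáková and Z. Langley. Minimum planar multi-sink cuts with connectivity priors. MFCS 2014.

[6] N. Boehmer, R. Bredereck, D. Knop, and J. Luo. Fine-grained view on bribery for group identification. arXiv:2105.08376, 2021.

[7] R. Chitnis, M. Cygan, M. Hajiaghayi, M. Pilipczuk, and M. Pilipczuk. Designing FPT algorithms for cut problems using randomized contractions. *SIAM J. Comput.* 45, 2016.

[8] C. A. Cullenbine, R. K. Wood, and A. M. Newman. Theoretical and computational advances for network diversion. *Networks* 62, 2013.

[9] N. D. Curet. The network diversion problem. *Military Operations Research* 6, 2001.

[10] I. Dinur and D. Steurer. Analytical approach to parallel repetition. STOC 2014.

[11] S. E. Dreyfus and R. A. Wagner. The Steiner problem in graphs. *Networks* 1, 1971.

[12] Q. Duan. A polynomial-time $O(\sqrt n)$-approximation for undirected three-terminal reachability-preserving minimum edge cut. arXiv:2606.11483, 2026.

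[13] Q. Duan. An $O(\log n)$-approximation for three-terminal reachability-preserving minimum edge cut. arXiv:2607.20114, 2026.

[14] Q. Duan and J. Xu. On the connectivity preserving minimum cut problem. *J. Comput. Syst. Sci.* 80, 2014.

[15] G. Erdélyi, C. Reger, and Y. Yang. The complexity of bribery and control in group identification. *Auton. Agents Multi-Agent Syst.* 34, 2020.

[16] G. Erdélyi and Y. Yang. Microbribery in group identification. AAMAS 2020.

[17] A. Frank and K. Murota. Fair integral network flows. arXiv:1907.02673, 2019.

[18] E. Junker. Broadening the complexity-theoretic analysis of manipulative attacks in group identification. arXiv:2209.15396, 2022.

[19] A. Kasher. Jewish collective identity. In *Jewish Identity*, Temple University Press, 1993.

[20] A. Kasher and A. Rubinstein. On the question "Who is a J?": A social choice approach. *Logique et Analyse* 40, 1997.

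[21] D. Lokshtanov, S. Saurabh, and V. Surianarayanan. A parameterized approximation scheme for Min $k$-Cut. *SIAM J. Comput.* 53, 2024.

[22] N. Linial, M. Luby, M. Saks, and D. Zuckerman. Efficient construction of a small hitting set for combinatorial rectangles in high dimension. *Combinatorica* 17, 1997.
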